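\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wA}{\widehat{A}}

\begin{document}

\begin{center}
{\bf NOETHER'S PROBLEM FOR SOME GROUPS OF EXPONENT $p$:\\ A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\bf Abstract.} For a field $K$ and a finite group $G$, write $K(G)$ for the field of rational invariants of the regular representation of $G$ over $K$. Kang proved that $K(G)$ is rational over $K$ when $p$ is an odd prime, $G$ is non-abelian of exponent $p$ and order $p^3$ or $p^4$, and $[K(\zeta_p):K]\le 2$. We give a short proof, by showing that $K(G)$ is a rational extension of the corresponding field for an elementary abelian group. No classification of groups is needed, and the proof applies to every group of exponent $p$ with an abelian subgroup of index $p$. We also give a short proof of Kang's accompanying theorem on retract rationality.

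\section{Introduction}

Fix a field $K$ and a finite group $G$, and take one variable $x_g$ for each $g\in G$. Left translation of the indices makes $G$ a group of $K$-automorphisms of $K(x_g:g\in G)$, whose field of invariants is denoted by $K(G)$. Noether's problem is to decide whether $K(G)$ is rational, that is, purely transcendental, over $K$.

For abelian groups the answer is positive when $K$ has enough roots of unity \cite{Fi} and can be negative otherwise \cite{Sw}; a complete criterion is due to Lenstra \cite{Le}. For non-abelian $p$-groups it can be negative even over $\mathbb{C}$ \cite{Sa1}. Here are two positive results close to our subject.

\begin{theorem}[Chu and Kang \cite{CK}]
If $G$ is a $p$-group of order at most $p^4$ and of exponent $e$, and $\zeta_e\in K$, then $K(G)$ is rational over $K$.
\end{theorem}

\begin{theorem}[{Kang \cite[Theorem 1.4]{Ka2}}]
Suppose that $G$ has exponent $e$ and has an abelian normal subgroup with cyclic quotient of order $n$. If the ring of $n$-th cyclotomic integers has unique factorization and $\zeta_e\in K$, then $K(G)$ is rational over $K$.
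\end{theorem}

Michailov \cite{Mi} removed the factorization hypothesis for a class of $p$-groups with an abelian subgroup of index $p$, still assuming $\zeta_e\in K$. Our purpose is to give a simple proof of the next theorem, in which the root of unity need not belong to $K$.

\begin{theorem}[{Kang \cite[Theorem 1.9]{Ka1}}]\label{kang}
For an odd prime $p$, consider a non-abelian group $G$ of exponent $p$ whose order is $p^3$ or $p^4$. If $\operatorname{char}K=p$, or if $\operatorname{char}K\ne p$ and $[K(\zeta_p):K]\le2$, then $K(G)$ is rational over $K$.
\end{theorem}

The only earlier proof known to us is the original one \cite[Section 6]{Ka1}. It lists three groups and treats them by successive changes of variables, in eleven, four and eight steps. It also uses Swan's analysis of a lattice over a cyclic group of order $2p$, a linearization of the resulting action, and Reiner's classification of lattices. We need none of these, and we obtain a more general statement.

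\begin{theorem}\label{main}
Let $p$ be an odd prime and $G$ a $p$-group of exponent $e$. Suppose that $G$ has an abelian subgroup $A$ of index $p$ such that all elements outside $A$ have order $p$. If $\operatorname{char}K=p$, or if $\operatorname{char}K\ne p$ and $[K(\zeta_e):K]\le2$, then $K(G)$ is rational over $K$.
\end{theorem}

The proof rests on two observations. First, if we use as variables the \emph{ratios} of eigenvectors belonging to mutually inverse characters of $A$, then the Galois group of $K(\zeta_e)/K$ acts on the exponents of monomials by $\pm1$. It therefore commutes with every isomorphism of lattices. Second, if $\sigma$ generates $G/A$, the $A$-invariant monomials form a direct sum of ideals
\[
\bigl(1+\sigma+\cdots+\sigma^{p-1},\ (\sigma-1)^k\bigr)\subset\Z[G/A],\qquad k\ge1,
\]
and the isomorphism class of such an ideal \emph{does not depend on $k$}. So we may replace every $k$ by $1$, which amounts to replacing $G$ by an elementary abelian group.

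The framework is classical. Invariant monomials go back to Fischer \cite{Fi}, and their description by ideals of a group ring underlies the work of Masuda, Swan, Endo--Miyata and Lenstra (see \cite{Sw,Le}). For non-abelian groups over fields with enough roots of unity, modules and principal ideals over cyclotomic integers are used in \cite{Be,Mi,KZ}. The paired eigenvectors from which we start are those of \cite[Section 6]{Ka1}. Our contribution is the comparison with an abelian group by means of the two observations above.

The paper \cite{Ka1} also contains a theorem about a weaker property.

\begin{defn}[Saltman \cite{Sa2}]\label{def}
An extension $F$ of $K$ is \emph{retract rational} if it is the quotient field of a $K$-subalgebra $R$ admitting $K$-algebra maps
\[
R\xrightarrow{\ \varphi\ }K[X_1,\ldots,X_n][1/f]\xrightarrow{\ \psi\ }R,\qquad \psi\varphi=1_R,
\]
for some $n$ and some non-zero polynomial $f$.
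\end{defn}

\begin{theorem}[{Kang \cite[Theorem 1.12]{Ka1}}]\label{retract}
Let $G=A\rtimes\pi$, with $A$ abelian of exponent $e$ and $\pi$ cyclic of order $m$. Suppose that $em\ne0$ in $K$, that the extensions $K(\zeta_e)/K$ and $K(\zeta_m)/K$ are cyclic, and that $m$ is prime to $[K(\zeta_e):K]$. Then the extension $K(G)/K$ is retract rational.
\end{theorem}

We include a proof, since the same eigenvectors display $K(G)$ as the function field of a torus over $K(\pi)$. The method of concluding by transitivity is taken from Kang's later paper \cite{Ka3}. It makes the auxiliary criterion \cite[Theorem 1.13]{Ka1} unnecessary here.

Section 2 contains two lemmas on lattices, and Section 3 attaches a lattice to $K(G)$. Theorems \ref{kang} and \ref{main} are proved in Section 4. Section 5, which is not needed for them, proves Theorem \ref{retract}.

\medskip
Notations and terminology. We write $\Z_n=\Z/n\Z$. When $n\neq0$ in $K$, the symbol $\zeta_n$ stands for a primitive $n$-th root of unity in an algebraic closure of $K$. The fixed field of a group $H$ acting on a field $F$ is $F^H$. Monomials may have negative exponents.

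\section{Multiplicative group actions}

For a finite group $H$, an \emph{$H$-lattice} is a $\Z[H]$-module $M$ which is free of finite rank over $\Z$. For a field $F$, let $F(M)$ be the quotient field of the group algebra of $M$ over $F$. It is the rational function field on a $\Z$-basis of $M$, and $M$ is its group of monomials. An action of $H$ on $F$, together with the action on $M$, determines an action on $F(M)$.

\begin{lemma}[Fischer]\label{fischer}
Let a finite group $A$ act on a rational function field $F(t_1,\ldots,t_n)$, fixing $F$ pointwise and multiplying each $t_i$ by constants. Then the fixed field is $F(M)$, where $M$ is the group of monomials fixed by $A$.
\end{lemma}

\begin{proof}
Multiply the numerator and denominator of an invariant fraction by the translates of the denominator under $A\setminus\{1\}$. This writes it as a quotient of invariant polynomials. A polynomial is invariant exactly when all its monomials are.
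\end{proof}

\begin{lemma}\label{ideal}
Let $\pi=\langle\sigma\rangle$ have order $p$, and put $N=1+\sigma+\cdots+\sigma^{p-1}$. For every $k\ge1$, the ideal $I_k=(N,(\sigma-1)^k)$ of $\Z[\pi]$ is isomorphic, as a $\pi$-lattice, to $\Z\oplus\Z[\pi]/(N)$.
\end{lemma}

\begin{proof}
We have $I_k=\Z N+\Z[\pi](\sigma-1)^k$. The sum is direct, because the augmentation $\sigma\mapsto1$ is injective on the first term and zero on the second. The annihilator of $(\sigma-1)^k$ is $(N)$, because $T^p-1$ divides $f(T)(T-1)^k$ in $\Z[T]$ if and only if $1+T+\cdots+T^{p-1}$ divides $f(T)$.
\end{proof}

\section{Generalities}

We use two standard theorems. The first is Galois descent: a vector space with a semilinear action of a finite Galois group has a basis of fixed vectors.

\begin{theorem}[{see \cite[Theorem 1]{HK}}]\label{descent}
Let a finite group $H$ act on a rational function field $F(z_1,\ldots,z_n)$. Suppose that $H$ preserves $F$ and $\sum_iFz_i$, and acts faithfully on $F$. Then $F(z_1,\ldots,z_n)^H$ is rational over $F^H$.
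\end{theorem}

\begin{theorem}[Kuniyoshi \cite{Ku}]\label{kuni}
If $K$ has characteristic $p$, then $K(G)$ is rational over $K$ for every finite $p$-group $G$.
\end{theorem}

Now let $G=A\rtimes\pi$, where $A$ is abelian and $\pi=\langle\sigma\rangle$ is cyclic of order $m\ge1$. Let $e$ be a multiple of the exponent of $A$ with $e\ne0$ in $K$, and put
\[
\zeta=\zeta_e,\qquad L=K(\zeta),\qquad \Gamma=\operatorname{Gal}(L/K),\qquad \wA=\operatorname{Hom}(A,\langle\zeta\rangle).
\]
We write $\wA$ additively. It is a $\Z[\pi]$-module by $(\sigma\chi)(a)=\chi(\sigma^{-1}a\sigma)$. Let $G$ fix $L$ and let $\Gamma$ fix each $x_g$, so that $K(G)=L(x_g:g\in G)^{G\times\Gamma}$.

Distinct characters are linearly independent. Hence the elements
\[
y_i(\chi)=\sum_{a\in A}\chi(a)^{-1}x_{\sigma^ia}\qquad(i\in\Z_m,\ \chi\in\wA)
\]
form a basis of $\sum_gLx_g$, and we may take them as our variables. The elements $a\in A$, $\sigma$ and $\gamma\in\Gamma$ act by
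\begin{equation}\label{y}
\begin{gathered}
a\cdot y_i(\chi)=(\sigma^i\chi)(a)\,y_i(\chi),\\
\sigma\cdot y_i(\chi)=y_{i+1}(\chi),\qquad
\gamma\cdot y_i(\chi)=y_i(\gamma\circ\chi).
\end{gathered}
\end{equation}

\begin{prop}\label{ratio}
Suppose that $e$ is odd, and that $\Gamma$ is either trivial or generated by an involution $\tau$ with $\tau(\zeta)=\zeta^{-1}$. Suppose also that
\[
\wA\simeq\Z[\pi]/J_1\oplus\cdots\oplus\Z[\pi]/J_r
\]
for proper ideals $J_1,\ldots,J_r$, with $r\ge1$. Put $M=J_1\oplus\cdots\oplus J_r$, and let $\tau$ act on $M$ as $-1$. Then $K(G)$ is rational over a subfield $K$-isomorphic to $L(M)^{\pi\times\Gamma}$.
\end{prop}

Here and below, statements about $\tau$ are to be omitted when $\Gamma$ is trivial.

\begin{proof}
Let $\chi_j\in\wA$ correspond to $1\in\Z[\pi]/J_j$. Since $|A|$ is odd, the $2r$ characters $\pm\chi_j$ are distinct. Put
\[
t_{ij}=y_i(\chi_j)/y_i(-\chi_j),\qquad F=L(t_{ij}:i\in\Z_m,\ 1\le j\le r).
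\]
The $t_{ij}$ are algebraically independent over $L$, and \eqref{y} gives
\begin{equation}\label{t}
a\cdot t_{ij}=(\sigma^i\chi_j)(a)^2\,t_{ij},\qquad
\sigma\cdot t_{ij}=t_{i+1,j},\qquad
\tau\cdot t_{ij}=t_{ij}^{-1}.
\end{equation}

The action of $G\times\Gamma$ on $F$ is faithful. Indeed, let $(a\sigma^l,\gamma)$ act trivially. Its action on $L$ shows that $\gamma=1$, and its action on $t_{0,1}$ shows that $\sigma^l=1$. As the $\sigma^i\chi_j$ generate $\wA$, we then get $a^2=1$, so $a=1$.

The field $L(x_g:g\in G)$ is the rational function field over $F$ in the variables $y_i(\chi)$ with $\chi\notin\{\chi_1,\ldots,\chi_r\}$. Their $F$-span also contains $y_i(\chi_j)=t_{ij}\,y_i(-\chi_j)$, so by \eqref{y} it is stable under $G\times\Gamma$. By Theorem \ref{descent}, $K(G)$ is rational over $F^{G\times\Gamma}$.

Identify the monomial $\prod t_{ij}^{c_{ij}}$ with $(f_1,\ldots,f_r)\in\Z[\pi]^r$, where $f_j=\sum_ic_{ij}\sigma^i$. By \eqref{t}, this identification respects $\sigma$ and turns $\tau$ into $-1$. The group $A$ acts on this monomial through the character $2\sum_jf_j\chi_j$, which is zero exactly when $f_j\in J_j$ for all $j$. Thus $F^A=L(M)$ by Lemma \ref{fischer}, and $F^{G\times\Gamma}=L(M)^{\pi\times\Gamma}$.
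\end{proof}

\section{Proof of Theorems \ref{kang} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{kuni} we may assume $\operatorname{char}K\ne p$. We use the same $\zeta=\zeta_e$, $L=K(\zeta)$ and $\Gamma$ throughout. Since $e$ is a power of an odd prime, $-1$ is the only element of order $2$ in $\Z_e^\times$. So $\Gamma$ is as in Proposition \ref{ratio}.

\medskip
Step 1. \emph{If $E\ne1$ is an elementary abelian $p$-group, then $K(E)$ is rational over $K$.}

This is a known case of the abelian theory \cite{Le}, and it has a direct proof. Proposition \ref{ratio}, applied to $E\rtimes\{1\}$, shows that $K(E)$ is rational over $L(s_1,\ldots,s_n)^\Gamma$, where the $s_j$ are variables with $\tau\cdot s_j=s_j^{-1}$. The elements
\[
w_j=\frac{\zeta s_j+\zeta^{-1}}{s_j+1}
\]
are fixed by $\Gamma$, and $L(w_j)=L(s_j)$ because $\zeta\ne\zeta^{-1}$. Hence $L(s_1,\ldots,s_n)^\Gamma=K(w_1,\ldots,w_n)$.

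In particular, we may assume from now on that $A\ne1$.

\medskip
Step 2. \emph{The module $\wA$.}

A subgroup of index $p$ in a $p$-group is normal. Choose $\sigma\in G\setminus A$. Then $\pi=\langle\sigma\rangle$ has order $p$ and $G=A\rtimes\pi$. For every $a\in A$,
\[
\prod_{i=0}^{p-1}\sigma^ia\sigma^{-i}=(a\sigma)^p=1.
\]
Therefore $N\wA=0$, in the notation of Lemma \ref{ideal}. The ring $\Z[\pi]/(N)$ is the ring of $p$-th cyclotomic integers, a Dedekind domain whose only prime ideal above $p$ is generated by $\sigma-1$. A finite module over a Dedekind domain is a direct sum of quotients of the ring by powers of prime ideals. Since $\wA$ is a non-trivial $p$-group,
\[
\wA\simeq\Z[\pi]/I_{k_1}\oplus\cdots\oplus\Z[\pi]/I_{k_r}
\]
for some $r\ge1$ and $k_1,\ldots,k_r\ge1$. In particular $|G|\ge p^{r+1}$.

\medskip
Step 3. \emph{Comparison with $E=\Z_p^r\times\pi$.}

Regard $E$ as a semi-direct product with trivial action. The character module of $\Z_p^r$ is $(\Z[\pi]/I_1)^r$, since $I_1=(p,\sigma-1)$. So Proposition \ref{ratio} attaches the lattice $M=I_{k_1}\oplus\cdots\oplus I_{k_r}$ to $G$, and the lattice $I_1^{\oplus r}$ to $E$. These $\pi$-lattices are isomorphic by Lemma \ref{ideal}. Any isomorphism between them also commutes with $\tau$, which acts on both as $-1$.

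Thus, up to $K$-isomorphism, $K(G)$ and $K(E)$ are rational extensions of the same field $L(M)^{\pi\times\Gamma}$. Their transcendence degrees over $K$ are $|G|$ and $|E|=p^{r+1}\le|G|$. Hence $K(G)$ is $K$-isomorphic to a rational function field in $|G|-|E|$ variables over $K(E)$. By Step 1, it is rational over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kang}]
By Theorem \ref{main}, it suffices to recall why $G$ has an abelian subgroup of index $p$. Take a normal subgroup $B$ of order $p^2$; then $B\simeq\Z_p^2$. If $|G|=p^3$, take $A=B$. If $|G|=p^4$, the centralizer of $B$ has index at most $p$, since $p^2\nmid|GL_2(\Z_p)|$. It therefore has a subgroup $A\supset B$ of order $p^3$. This group is abelian, because $B$ is central in $A$ and $A/B$ is cyclic.
\end{proof}

\begin{remark}
For the non-abelian group of order $p^3$ and exponent $p$ we have $r=1$ and $k_1=2$. Writing $t_i=t_{i1}$, the invariant monomials are generated by $t_0\cdots t_{p-1}$ and the elements $t_it_{i+2}/t_{i+1}^2$. The isomorphism of Step 3 keeps the first of these and sends $t_it_{i+2}/t_{i+1}^2$ to $t_{i+1}/t_i$.
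\end{remark}

\section{Proof of Theorem \ref{retract}}

The following theorem on tori combines Saltman's criterion \cite[Theorem 3.14]{Sa2} with the theorem of Endo and Miyata \cite{EM} that flabby lattices over a cyclic group are invertible. Both are also used in \cite{Ka1}.

\begin{theorem}\label{tori}
Let a finite cyclic group $H$ act faithfully on an infinite field $F$, and let $M$ be an $H$-lattice. Then $F(M)^H$ is retract rational over $F^H$.
\end{theorem}

For infinite $K$ the next lemma is \cite[Theorem 4.2]{Ka3}. To cover all fields, we derive it from a lifting property which goes back to Saltman \cite{Sa2} (see also \cite{Me}).

\begin{lemma}\label{tower}
If $F_1/K$ and $F_2/F_1$ are retract rational, so is $F_2/K$.
\end{lemma}

\begin{proof}
Retract rational extensions are finitely generated. We claim that a finitely generated extension $F/K$ is retract rational if and only if every surjection $S\to F$ of commutative $K$-algebras, with $S$ local, has a $K$-algebra section. Write $X=(X_1,\ldots,X_n)$.

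Suppose that $R,f,\varphi,\psi$ are as in Definition \ref{def}, and lift the $\psi(X_i)$ to $S$. The value of $f$ at these lifts has non-zero image in $F$, so it is a unit. Hence $\psi$ lifts to a map $K[X][1/f]\to S$. Composing with $\varphi$ gives a map $R\to S$ which lifts the inclusion $R\subset F$. It sends non-zero elements to units, so it extends to a section $F\to S$.

Conversely, write $F$ as the quotient field of $R_0=K[X]/\mathfrak p$, and let $\varphi$ be a section of the residue map $\psi:K[X]_{\mathfrak p}\to F$. Choose $g\notin\mathfrak p$ with $\varphi(R_0)\subset K[X][1/g]$, and write $\varphi\psi(g)=h/g^l$ with $h\in K[X]$. Then $\psi(h)=\psi(g)^{l+1}$. So $\varphi$ and $\psi$ restrict to maps between $R=R_0[1/\psi(g)]$ and $K[X][1/gh]$, which proves the claim.

Now let $S\to F_2$ be a surjection with $S$ local. The preimage of $F_1$ is a local $K$-algebra mapping onto $F_1$, so there is a section $F_1\to S$. It makes $S\to F_2$ a map of $F_1$-algebras, and this map has a section because $F_2/F_1$ is retract rational.
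\end{proof}

\begin{proof}[Proof of Theorem \ref{retract}]
Step 1. \emph{In the setting of \eqref{y}, if $\pi\times\Gamma$ is cyclic, then $K(G)$ is retract rational over a subfield $K$-isomorphic to $K(\pi)$.}

Put $F=L(y_i(0):i\in\Z_m)$. This infinite field is fixed pointwise by $A$. The group $\pi\times\Gamma$ acts faithfully on it, with fixed field $K(y_i(0):i\in\Z_m)^\pi\simeq K(\pi)$. Let $M$ be the group of $A$-invariant monomials in the $y_i(\chi)$ with $\chi\ne0$. It is a $(\pi\times\Gamma)$-lattice, since $\pi\times\Gamma$ permutes these variables and normalizes $A$. Lemma \ref{fischer} gives $K(G)=F(M)^{\pi\times\Gamma}$, and Theorem \ref{tori} applies.

\medskip
Step 2. The hypotheses make $\pi\times\operatorname{Gal}(K(\zeta_e)/K)$ cyclic, so $K(G)$ is retract rational over $K(\pi)$. Apply Step 1 again, now to the group $\pi\rtimes\{1\}$ and the cyclic extension $K(\zeta_m)/K$. It shows that $K(\pi)$ is retract rational over a rational function field in one variable over $K$. Lemma \ref{tower} finishes the proof.
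\end{proof}

\begin{remark}
Let $A$ be an elementary abelian $p$-group and $\pi$ a cyclic $p$-group of order $m$. If $\operatorname{char}K\neq p$, then $K(\zeta_p)/K$ is cyclic of degree dividing $p-1$. The only remaining hypothesis of Theorem \ref{retract} is that $K(\zeta_m)/K$ be cyclic, which is automatic for odd $p$. Together with Theorem \ref{kuni}, this gives \cite[Theorem 1.11]{Ka1}, as in that paper.
\end{remark}

\begin{thebibliography}{Ka3}

\bibitem[Be]{Be} E. Beneish, \textit{Stable rationality of certain invariant fields}, J. Algebra 269 (2003), 373--380.

\bibitem[CK]{CK} H. Chu and M. Kang, \textit{Rationality of $p$-group actions}, J. Algebra 237 (2001), 673--690.

\bibitem[EM]{EM} S. Endo and T. Miyata, \textit{On a classification of the function fields of algebraic tori}, Nagoya Math. J. 56 (1975), 85--104.

\bibitem[Fi]{Fi} E. Fischer, \textit{Die Isomorphie der Invariantenk\"orper der endlichen Abel'schen Gruppen linearer Transformationen}, Nachr. K\"onigl. Ges. Wiss. G\"ottingen (1915), 77--80.

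\bibitem[HK]{HK} M. Hajja and M. Kang, \textit{Some actions of symmetric groups}, J. Algebra 177 (1995), 511--535.

\bibitem[Ka1]{Ka1} M. Kang, \textit{Retract rationality and Noether's problem}, Int. Math. Res. Not. (2009), 2760--2788. We follow the numbering of arXiv:0704.1700.

\bibitem[Ka2]{Ka2} M. Kang, \textit{Rationality problem for some meta-abelian groups}, J. Algebra 322 (2009), 1214--1219.

\bibitem[Ka3]{Ka3} M. Kang, \textit{Retract rational fields}, J. Algebra 349 (2012), 22--37. We follow the numbering of arXiv:0911.2521.

\bibitem[KZ]{KZ} M. Kang and J. Zhou, \textit{Noether's problem for some semidirect products}, arXiv:1703.01010.

\bibitem[Ku]{Ku} H. Kuniyoshi, \textit{On a problem of Chevalley}, Nagoya Math. J. 8 (1955), 65--67.

\bibitem[Le]{Le} H. W. Lenstra, Jr., \textit{Rational functions invariant under a finite abelian group}, Invent. Math. 25 (1974), 299--325.

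\bibitem[Me]{Me} A. S. Merkurjev, \textit{Versal torsors and retracts}, Transform. Groups 25 (2020).

\bibitem[Mi]{Mi} I. M. Michailov, \textit{Noether's problem for abelian extensions of cyclic $p$-groups}, arXiv:1301.7284.

\bibitem[Sa1]{Sa1} D. J. Saltman, \textit{Noether's problem over an algebraically closed field}, Invent. Math. 77 (1984), 71--84.

\bibitem[Sa2]{Sa2} D. J. Saltman, \textit{Retract rational fields and cyclic Galois extensions}, Israel J. Math. 47 (1984), 165--215.

\bibitem[Sw]{Sw} R. G. Swan, \textit{Invariant rational functions and a problem of Steenrod}, Invent. Math. 7 (1969), 148--158.

\end{thebibliography}

\end{document}
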